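\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\Car}{C_{\mathrm{arith}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\title[Fluctuations in windows of all lengths]
{Matrix elements for the quantum cat map: Fluctuations in windows of all lengths}
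\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of the diagonal matrix elements of the quantized cat map over a random spectral window of length $1/L$. Kurlberg, Rosenzweig and Rudnick found the asymptotic variance of this sum when the inverse Planck constant $N$ is a prime of large period and $L/\sqrt N\to\infty$. We show that for almost all integers $N$ the variance is proportional to the length of the window as soon as $L\to\infty$, however slowly. The estimate is uniform in $L$ and needs no hypothesis on the period. The constant is their arithmetic variance, corrected at the small primes dividing $N$. We also show that some values of $N$ must be excluded.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
In a quantum system with chaotic classical limit, the diagonal matrix elements of an observable are expected to fluctuate about the classical average like independent random variables \cite{FP,EFKAMM}. One test of this is to add up the matrix elements in a spectral window: the variance of the sum should be proportional to the length of the window, at all scales.

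For the quantum cat map with prime inverse Planck constant $N$, the variance of the individual Hecke matrix elements was found by Kurlberg and Rudnick \cite{KR-annals}; see \cite{Kelmer-pp} for prime powers. Sums over windows were treated by Kurlberg, Rosenzweig and Rudnick \cite{KRR}, for windows shorter than $N^{-1/2}$, and their third moment by Rosenzweig \cite{Ros}, for still shorter windows. The scale $N^{-1/2}$ is the limit of the method of completing exponential sums. To our knowledge it has not been passed in this problem, and composite $N$ have not been considered. In this paper we treat all shrinking windows, for almost all $N$.

\subsection{The quantum cat map}
The model is due to Hannay and Berry \cite{HB}, and we use the conventions of \cite{KR1,KRR}. Fix a hyperbolic matrix $A\in SL_2(\Z)$ with $A\equiv I \bmod 2$, acting on $\TT=\R^2/\Z^2$. Put
$$
D=(\tr A)^2-4,\qquad \omega(x,y)=x_1y_2-x_2y_1,\qquad Q(x)=\omega(x,xA),
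$$
and let $\ord(A,N)$ be the order of $A$ modulo $N$. For each integer $N\geq1$ the quantization of $A$ is a unitary operator $U=U_N(A)$ on $L^2(\Z/N\Z)$. Let $\psi_j$ be an orthonormal basis with $U\psi_j=e(\theta_j)\psi_j$, where $e(z)=e^{2\pi iz}$.

Throughout, $f(x)=\sum_k\widehat f(k)e(kx)$ is a smooth real-valued function on $\TT$ of mean zero. Its quantization is $\OPN(f)=\sum_k\widehat f(k)T_N(k)$, with translation operators $T_N(k)$ recalled in \S\ref{sec:qm}. A \emph{window function} is an even function $h\geq0$ supported in $[-\frac12,\frac12]$ with $\int h^2=1$. For $L\geq1$ let $h_L(\theta)=\sum_{m\in\Z}h(L(\theta-m))$ and
$$
P(\theta)=\sum_{j=1}^N h_L(\theta-\theta_j)\langle\OPN(f)\psi_j,\psi_j\rangle .
$$
We write $\Var(P)$ for the variance of $P(\theta)$ when $\theta$ is uniform in $[0,1]$.

The main theorem of \cite{KRR} states that along primes $N$ for which $\ord(A,N)/\sqrt N\to\infty$, and for $L<2\ord(A,N)$,
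\begin{equation}\label{KRR}
\Var(P)=\frac{\Car(f)}{L}+O\Big(\frac{\sqrt N}{L^2}\Big),
\end{equation}
where
$$
\Car(f)=\sum_{Q(k)=Q(k')}(-1)^{k_1k_2+k_1'k_2'}\widehat f(k)\overline{\widehat f(k')}\geq 0 .
$$

For composite $N$ the constant has to be modified. The function
\begin{equation}\label{def F}
F_N(t;k,k')=\tr\{T_N(k)U^{-t}\}\,\overline{\tr\{T_N(k')U^{-t}\}}
\end{equation}
is periodic in $t\in\Z$. Let $\kappa_N(k,k')$ be its mean value if $Q(k)=Q(k')$, let $\kappa_N(k,k')=0$ otherwise, and set
$$
C_N(f)=\sum_{Q(k)=Q(k')}\kappa_N(k,k')\widehat f(k)\overline{\widehat f(k')} .
$$
This is bounded uniformly in $N$. For $N$ coprime to $D$ we show in \S\ref{sec:constant} that
\begin{equation}\label{CN explicit}
C_N(f)=\sum_{g\mid N}\rho_N(g)\,g^2\,\Car(f_g).
\end{equation}
Here $f_g$ is the part of the Fourier series of $f$ with $k\in g\Z^2$, and $\rho_N(g)$ is the density of those $t$ for which $g$ is the largest divisor of $N$ with $A^t\equiv I\bmod g$. In particular, for prime $N$ we have $C_N(f)=\Car(f)+O(1/\ord(A,N))$.

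\subsection{Results}
Our main result is the following.

\begin{thm}\label{main thm}
Fix $\epsilon>0$, $B>0$, and a function $\Psi(N)\geq1$ tending to infinity. There is a set $\cN$ of positive integers of density one, depending only on $A,\epsilon,B,\Psi$, with the following property. For every $f$ and every window function $h$ of bounded variation,
$$
\Var(P)=\frac{C_N(f)}{L}+O\Big(\frac1{L^{3/2-\epsilon}}+\frac1{L(\log N)^B}\Big)
$$
uniformly for $N\in\cN$ and $L\geq\Psi(N)$.
\end{thm}

The sharp cutoff is an admissible $h$. There is no upper bound on $L$, and a single set $\cN$ serves for all $L$, $f$ and $h$.

\begin{cor}\label{cor}
Let $\Psi(N)\to\infty$. As $N\to\infty$ in a set of density one, the following hold uniformly for $L\geq \Psi(N)$.
\begin{enumerate}
\item[(i)] $L\Var(P)-C_N(f)\to0$, for every $f$ and every window function.
\item[(ii)] $\Var(P)\sim C_N(f)/L$, if $\Car(f)\neq0$, $h$ has bounded variation and $N$ is coprime to $D$.
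\end{enumerate}
\end{cor}

For short windows, our trace formulas and the completion argument of \cite{KRR} give a result with no exceptional set. It contains \eqref{KRR}. Let $\Omega(N)$ be the number of prime factors of $N$.

\begin{thm}\label{thm squarefree}
For every $f$ and every window function, all squarefree $N$ and all $L<2\ord(A,N)$,
$$
\Var(P)=\frac{C_N(f)}L+O\Big(\frac{2^{\Omega(N)}\sqrt N}{L^2}\Big).
$$
\end{thm}

Finally we consider long windows for prime $N$. The second part of the next theorem shows that Theorem~\ref{main thm} would be false without an exceptional set.

\begin{thm}\label{thm primes}
The following hold for all $f$ and all $h$ of bounded variation.
\begin{enumerate}
\item[(i)] Given $\epsilon>0$ and $\Psi(N)\to\infty$, for all primes $N$ in a set of relative density one and all $L\geq\Psi(N)$,
$$
\Var(P)=\frac{\Car(f)}L+O\Big(\frac1{L^{3/2-\epsilon}}+\frac1{\log N}\Big).
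$$
\item[(ii)] There is an infinite sequence of primes $N$ along which, whenever $L\to\infty$ and $L=o(\sqrt{\log N})$,
$$
L\Var(P)\to C_*(f):=\Big|\sum_k(-1)^{k_1k_2}\widehat f(k)\,e\Big(\frac{Q(k)}{2\sqrt D}\Big)\Big|^2 .
$$
For $f(x)=2\cos2\pi x_1+2\cos4\pi x_1$ one has $C_*(f)\neq\Car(f)$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{main thm} uses the small prime factors of $N$. For prime $N$, the range between $L=\log N$ and $L=\sqrt N$ remains open.

\subsection{About the proof}
As in \cite{KRR}, we expand in Fourier modes, and the pairs with $Q(k)=Q(k')$ give the main term. The other pairs lead to sums over $t\leq T\approx L$ of additive characters modulo $N$, evaluated at rational numbers $r_t$ which form an orbit of a M\"obius transformation. The mean square over $N\leq X$ produces incomplete Kloosterman sums of length $X$, whose moduli are exponentially large in $T$. Karatsuba's method (see \cite{BG,Korolev}) handles sums modulo $q$ of length at least $\exp((\log q)^{2/3+\epsilon})$, which here means $T<(\log X)^{3/2}$. We need $T$ up to a power of $X$.

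Instead of bounding every such sum, we describe when one can be large. A typical $N$ has a factorization $N=pmw$, where $p$ is a prime and both $p$ and $m$ are of polylogarithmic size. In Appendix~\ref{app} we show that a sum of $e(R/(pmw))$ has cancellation, whatever the size of the integer $R$, unless $R$ is congruent to one rational number of small height modulo many of the primes $p$. For $R$ coming from $r_t-r_s$ this is rare. The reason is that the cross-ratio of four of the $r_t$ depends only on the differences of the indices, and is nonzero but exponentially small. The saving is an arbitrary power of $\log X$, which allows us to treat all $L$ at once.

The restriction to integers with a typical factorization is a familiar device, used in Karatsuba's method and in \cite{MR}. The count of coincidences modulo many primes in the appendix is in the spirit of Gallagher's larger sieve \cite{Gallagher}. Bilinear forms with related phases were studied in \cite{DFI}.

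\medskip
\noindent\textbf{Notation.} Implied constants may depend on $A$, $f$, $h$ and on parameters declared fixed. If $z\in\Q$ has denominator coprime to $N$, then $e_N(z)=e(n/N)$, where $n$ is an integer with $n\equiv z\bmod N$.

\section{Prerequisites on cat maps and their traces}

\subsection{The numbers $r_t$}
Let $\lambda$ be the eigenvalue of $A$ with $|\lambda|>1$, so that $(\lambda-\lambda^{-1})^2=D$. Define the integers
$$
u_t=\frac{\lambda^t-\lambda^{-t}}{\lambda-\lambda^{-1}},\qquad
\Delta_t=\det(A^t-I)=(1-\lambda^t)(1-\lambda^{-t}).
$$
Then $A^t=u_tA-u_{t-1}I$, and $|\Delta_t|\asymp|\lambda|^t$ for $t\geq1$. For $t\geq1$ put
$$
r_t=\frac{u_t}{\Delta_t}=\frac1{\lambda-\lambda^{-1}}\cdot\frac{1+\lambda^t}{1-\lambda^t}.
$$
We have $\omega(x,xA^t)=u_tQ(x)$, and $Q(xC)=\det(C)Q(x)$ if $C$ commutes with $A$. Hence
\begin{equation}\label{q formula}
\omega(x,xA^t)=Q(k)\,r_t\qquad\text{for } x=k(A^t-I)^{-1}.
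\end{equation}
From $\frac{1+x}{1-x}-\frac{1+y}{1-y}=\frac{2(x-y)}{(1-x)(1-y)}$ we obtain
\begin{equation}\label{difference}
D\,\Delta_s\Delta_t\,(r_t-r_s)^2=-4\Delta_{t-s},
\end{equation}
and in particular
\begin{equation}\label{small difference}
0<|r_t-r_s|\ll|\lambda|^{-\min(s,t)}\qquad(s\neq t).
\end{equation}

For a prime $p$, let $o(p)$ be the multiplicative order of an eigenvalue of $A$ modulo $p$. Then $p\mid\Delta_t$ if and only if $o(p)\mid t$. If $p\nmid D$ then $o(p)=\ord(A,p)\geq2$. We recall a standard count (cf.\ \cite{KR2}). The primes with $o(p)\leq y$ divide $\prod_{t\leq y}\Delta_t$, so there are $O(y^2)$ of them. Thus the sum of $1/o(p)$ over any $n$ primes is $O(\sqrt n)$. Summing over dyadic ranges, we get for $T\geq1$
\begin{equation}\label{sigma}
\sum_{N\leq X}\sigma_T(N)\leq \sum_{p>T}\frac X{p\,o(p)}\ll\frac X{\sqrt T},
\qquad\text{where }\ \sigma_T(N):=\sum_{p\mid N,\ p>T}\frac1{o(p)} .
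\end{equation}

\subsection{Quantum mechanics on the torus}\label{sec:qm}
The translation operators act by $T_N(n)\psi(y)=e_{2N}(n_1n_2)e_N(n_2y)\psi(y+n_1)$. We need the following facts, valid for every $N$ (see \cite{KR1}):
\begin{equation}\label{Heisenberg}
T_N(m)T_N(n)=e_{2N}(\omega(m,n))T_N(m+n),\qquad U^{-1}T_N(n)U=T_N(nA).
\end{equation}
Moreover $T_N(n)^*=T_N(-n)$. If $n\equiv0\bmod N$ then $T_N(n)=e_{2N}(n_1n_2)I=\pm I$, and otherwise $\tr T_N(n)=0$. The $T_N(n)$ span all operators on $L^2(\Z/N\Z)$. By checking on this spanning set one finds that every operator $S$ satisfies
\begin{equation}\label{twirl}
\sum_{n\bmod N}T_N(n)\,S\,T_N(-n)=N\tr(S)\,I .
\end{equation}

\subsection{A formula for products of traces}
The next three lemmas take the place of \cite[Lemma 2.3]{KRR}, which rests on a formula of Kelmer \cite{Kelmer}. They hold for all $N$. Given $t,k,k'$, put
\begin{align*}
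v&=v(n)=n-nA^t+k-k',\\
\Phi(n)&=\omega(n+nA^t,k)-\omega(n,nA^t)-\omega(v,k')+v_1v_2 .
\end{align*}

\begin{lem}\label{lem product}
We have
$$
F_N(t;k,k')=\frac14\sum_{\substack{n\bmod 2N\\ v(n)\equiv0\bmod N}}e_{2N}(\Phi(n)).
$$
In particular $F_N$ has the period $\ord(A,2N)\leq8N^3$ in $t$.
\end{lem}
\begin{proof}
Take $S=T_N(k)U^{-t}$ in \eqref{twirl}, multiply on the right by $U^tT_N(-k')$, and take traces. By \eqref{Heisenberg} this gives
$$
F_N(t;k,k')=\frac1N\sum_{n\bmod N}\tr\{T_N(n)T_N(k)T_N(-nA^t)T_N(-k')\}.
$$
The product of the four operators is $e_{2N}(\Phi(n)-v_1v_2)T_N(v)$. Each class modulo $N$ lifts to four classes modulo $2N$.
\end{proof}

\begin{lem}\label{lem bounded}
Let $k\neq0$. Then $|\tr\{T_N(k)U^{-t}\}|\leq2|Q(k)|^{1/2}$ for all $N$ and $t$. The trace vanishes if some prime $p\nmid 2Q(k)$ divides both $N$ and $\Delta_t$.
\end{lem}
\begin{proof}
Note that $Q(k)\neq0$, as $A$ has no rational eigenvector. Call the trace $\tau$, and suppose $\tau\neq0$. Let $\mathcal K$ be the kernel of $A^t-I$ on $(\Z/N\Z)^2$. Lemma~\ref{lem product} with $k'=k$ gives $|\tau|^2\leq|\mathcal K|$.

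For $n\in\mathcal K$ we have $T_N(n)T_N(-nA^t)=\pm I$. Conjugating $T_N(k)U^{-t}$ by $T_N(n)$ therefore gives $\tau=\pm e_N(\omega(n,k))\tau$, so $2\omega(n,k)\equiv0\bmod N$. Since $\mathcal K$ is $A$-invariant, also $2\omega(n,kA)\equiv0\bmod N$. These two linear forms in $n$ have determinant $\pm4Q(k)$, so by the Smith normal form the order of their common kernel modulo $N$ divides $4Q(k)$. Hence $|\mathcal K|$ divides $4Q(k)$. Both claims follow, since a common prime factor of $N$ and $\Delta_t$ divides $|\mathcal K|$.
\end{proof}

Thus, uniformly in $N$ and $t$, and for $k,k'\neq0$,
\begin{equation}\label{trivial}
F_N(t;k,k'),\ \kappa_N(k,k')\ll|k||k'|,\qquad \tr\{\OPN(f)U^{-t}\},\ C_N(f)\ll1 .
\end{equation}

\begin{lem}\label{lem factor}
Let $k,k'\neq0$, $t\geq1$ and $N=N_0N_1$ with $(N_1,2N_0)=1$. Put
$$
c=\frac{Q(k)-Q(k')}{2N_0},\qquad
G(t)=\frac14\sum_{\substack{n\bmod 2N_0\\ v(n)\equiv0\bmod N_0}}e_{2N_0}\Big(\frac{\Phi(n)}{N_1}\Big).
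$$
If $(N_1,\Delta_t)=1$ then
$$
F_N(t;k,k')=G(t)\,e_{N_1}(c\,r_t).
$$
If $(N_1,\Delta_t)>1$ and $(N_1,Q(k))=1$ then $F_N(t;k,k')=0$.

We have $|G(t)|\leq N_0^2$. The function $G$ has the period $\ord(A,2N_0)\leq8N_0^3$, and depends on $N_1$ only modulo $2N_0$. For $N_0=1$ it is the constant $(-1)^{k_1k_2+k_1'k_2'}$.
\end{lem}
\begin{proof}
By the Chinese remainder theorem, the expression in Lemma~\ref{lem product} is $G(t)$ times the sum of $e_{N_1}(\Phi(n)/(2N_0))$ over the solutions of $v(n)\equiv0 \bmod N_1$. If $(N_1,\Delta_t)=1$, the only solution is $n=x-x'$, where $x=k(A^t-I)^{-1}$ and $x'=k'(A^t-I)^{-1}$. For this $n$, by \eqref{q formula},
\begin{equation}\label{Phi value}
\begin{split}
\Phi(n)&=\omega(n,xA^t)+\omega(x,nA^t)-\omega(n,nA^t)\\
&=\omega(x,xA^t)-\omega(x',x'A^t)=(Q(k)-Q(k'))\,r_t .
\end{split}
\end{equation}
The vanishing statement is part of Lemma~\ref{lem bounded}. The properties of $G$ follow from its definition; for the last one, $A\equiv I\bmod 2$ gives $\Phi(n)\equiv k_1k_2+k_1'k_2'\bmod2$ for all $n\in\Z^2$.
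\end{proof}

\subsection{Computing $C_N(f)$}\label{sec:constant}
Formula \eqref{CN explicit} follows on averaging the next lemma over $t$.

\begin{lem}
Let $(N,D)=1$, $Q(k)=Q(k')$ and $t\geq1$. Let $g$ be the largest divisor of $N$ with $A^t\equiv I\bmod g$. Then $F_N(t;k,k')=(-1)^{k_1k_2+k_1'k_2'}g^2$ if $k,k'\in g\Z^2$, and $F_N(t;k,k')=0$ otherwise.
\end{lem}
\begin{proof}
Since $D$ is even, $N$ is odd. Factor the sum in Lemma~\ref{lem product} over the prime powers dividing $2N$. The factor at $2$ is the stated sign. Let $p^a\,\|\,N$. If $p\nmid\Delta_t$, then $p\nmid g$, and the factor at $p$ is $1$ by \eqref{Phi value}.

Suppose that $p\mid\Delta_t$, and let $p^i\,\|\,u_t$. The identities
$$
\Delta_t(\Delta_t-4)=Du_t^2,\qquad 2(A^t-I)=u_t\big(2A-(\tr A)I\big)-\Delta_tI
$$
show that $p^{2i}\,\|\,\Delta_t$, and that $A^t-I$ is $p^i$ times a matrix invertible modulo $p$. So $p^b\,\|\,g$ with $b=\min(a,i)$. The solutions of $v(n)\equiv0\bmod p^a$, if any, form a coset of $p^{a-b}\Z^2$, and they exist only if $k\equiv k'\bmod p^b$. On them $\Phi(n)\equiv\omega(n+nA^t,k)-u_tQ(n)$. Replacing $n$ by $n+p^{a-b}y$ changes this by $2p^{a-b}\omega(y,k)$ modulo $p^a$. Hence the factor at $p$ vanishes unless $k,k'\in p^b\Z^2$.

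If $k,k'\in p^b\Z^2$, the factor is a sum of $p^{2b}$ equal terms. They equal $1$: take $n=0$ if $b=a$, and $n=x-x'$ as in \eqref{Phi value} if $b=i$.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{sec:proof}

We may assume that $\epsilon<1/4$ and that $B$ is a positive integer.

\subsection{A formula for the variance}
Let $\gamma(y)=\widehat h(y)^2$. Expanding $h_L$ in a Fourier series gives, as in \cite[\S3.1]{KRR},
\begin{equation}\label{varexp}
L\Var(P)=\frac1L\sum_{t\neq0}\gamma\Big(\frac tL\Big)|\tr\{\OPN(f)U^{-t}\}|^2,
\qquad \frac1L\sum_{t\in\Z}\gamma\Big(\frac tL\Big)=1 .
\end{equation}
The summands are even in $t$, because $h$ is even and $\OPN(f)$ is self-adjoint.

\begin{lem}\label{lem partial}
Let $h$ have bounded variation, let $C=O(1)$ and $y_0\geq1$. Suppose that
$$
\Sigma(T):=\sum_{1\leq t\leq T}\big(|\tr\{\OPN(f)U^{-t}\}|^2-C\big)
$$
satisfies $|\Sigma(T)|\leq aT^{1/2+\epsilon}+bT$ for $T\leq Ly_0$. Then
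$$
L\Var(P)-C\ll aL^{-1/2+\epsilon}+b\log(2y_0)+y_0^{-1}+L^{-1}.
$$
\end{lem}
\begin{proof}
Both $h(x)$ and $xh(x)$ have bounded variation, so $\gamma(y)$ and $\gamma'(y)$ are $O((1+|y|)^{-2})$. By \eqref{varexp}, \eqref{trivial} and partial summation,
$$
L\Var(P)-C=\frac2L\Big(\gamma(y_0)\Sigma(Ly_0)-\int_0^{y_0}\gamma'(y)\Sigma(Ly)\,dy\Big)+O\Big(\frac1{y_0}+\frac1L\Big),
$$
and the claim follows.
\end{proof}

\subsection{Computing the variance}\label{sec:computing}
For $k,k'\neq0$ put
$$
\cD_N(T;k,k')=\max_{T'\leq T}\Big|\sum_{1\leq t\leq T'}\big(F_N(t;k,k')-\kappa_N(k,k')\big)\Big| .
$$

\begin{prop}\label{prop tight}
There is an exponent $J=J(B)$ with the following property. For $N\geq3$ let $\Xi(N)$ be the least number such that
$$
\cD_N(T;k,k')\leq\Xi(N)\,(|k||k'|)^J\big(T^{1/2+\epsilon}+T(\log N)^{-B}\big)
$$
for all $T\geq1$ and all $k,k'\neq0$. Then the upper density of $\{N:\Xi(N)>\xi\}$ tends to $0$ as $\xi\to\infty$.
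\end{prop}

Assume this for the moment. Then the set
$$
\cN=\{N\geq3:\ \Xi(N)\leq\min(\Psi(N)^\epsilon,\log N)\}
$$
has density one. Let $N\in\cN$ and $L\geq\Psi(N)$. By the rapid decay of $\widehat f$, Lemma~\ref{lem partial} applies with $C=C_N(f)$, $a\ll L^\epsilon$, $b\ll(\log N)^{1-B}$ and $y_0=(\log N)^B$. It gives
$$
L\Var(P)-C_N(f)\ll L^{-1/2+2\epsilon}+(\log N)^{2-B}.
$$
As $\epsilon$ and $B$ are arbitrary, this is Theorem~\ref{main thm}.

\begin{proof}[Proof of Corollary~\ref{cor}]
As a function of $h$, the quantity $(L\Var(P))^{1/2}$ is a seminorm. It is $O(\|h\|_2)$ uniformly in $N$ and $L$, by \eqref{varexp} and \eqref{trivial}. So (i) follows by approximating $h$ in $L^2$ by window functions of bounded variation.

For (ii), formula \eqref{CN explicit} gives $C_N(f)\geq\rho_N(1)\Car(f)$. By the Heilbronn--Rohrbach inequality \cite[Chapter V]{HR}, the integers divisible by none of $a_1,\dots,a_n$ have density at least $\prod(1-1/a_i)$. Hence
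$$
\rho_N(1)\geq\prod_{p\mid N}\Big(1-\frac1{o(p)}\Big)\geq \exp(-2\sigma_1(N)).
$$
By \eqref{sigma}, this exceeds $\min(\Psi(N),\log N)^{-1/8}$ for almost all $N$. For such $N$ the main term in Theorem~\ref{main thm} dominates.
\end{proof}

We turn to Proposition~\ref{prop tight}. In the rest of this section we write $N=N_0N_1$, where $N_1$ is the largest divisor of $N$ coprime to $2Q(k)$.

\subsection{Diagonal terms}
Let $\Omega_T(N)$ be the number of distinct primes $p\leq T$ dividing $N$.

\begin{lem}\label{lem diagonal}
If $Q(k)=Q(k')$ then
$\cD_N(T;k,k')\ll N_0^5\big(2^{\Omega_T(N)}+T\sigma_T(N)\big)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem factor}, $F_N(t;k,k')$ equals $G(t)$ if $o(p)\nmid t$ for all $p\mid N_1$, and is zero otherwise. Define $F'(t)$ in the same way, using only the primes $p\leq T$. For every $T'$, the two functions differ for at most $T'\sigma_T(N)$ of the integers $1\leq t\leq T'$. So their sums up to $T'$ differ by at most $N_0^2T'\sigma_T(N)$, and their mean values by at most $N_0^2\sigma_T(N)$.

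By inclusion and exclusion, $F'$ is a signed sum of at most $2^{\Omega_T(N)}$ functions of the form $G(t)\mathbf 1_{d\mid t}$. The sequence $i\mapsto G(di)$ is bounded by $N_0^2$ and has period at most $8N_0^3$. Hence the sum of each such function up to $T'$ is $T'$ times its mean value, plus $O(N_0^5)$.
\end{proof}

Since $\sum_{N\leq X}2^{\Omega_T(N)}\leq X\prod_{p\leq T}(1+1/p)\ll X\log 2T$, we deduce from \eqref{sigma} that
\begin{equation}\label{diag mean}
\sum_{N\leq X}N_0^{-5}\,\cD_N(T;k,k')\ll XT^{1/2}\qquad\text{if }Q(k)=Q(k').
\end{equation}

\subsection{Off-diagonal terms}\label{sec:offdiag}
Let $X$ be large, and let $\cL$ be the power of $2$ with $\log X\leq\cL<2\log X$. Let $c=a_0/b_0\neq0$ be a fraction in lowest terms, of height $H=\max(|a_0|,b_0)$. Put
$$
E_N(t)=\begin{cases}e_N(c\,r_t)&\text{if }(N,b_0\Delta_t)=1,\\ 0&\text{otherwise.}\end{cases}
$$
Given coefficients $|\beta_t|\leq1$, independent of $N$, let
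$$
S_N(T)=\max_{T'\leq T}\Big|\sum_{1\leq t\leq T'}\beta_tE_N(t)\Big| .
$$
The following estimate, proved in \S\ref{sec:sums}, is the heart of the paper.

\begin{prop}\label{prop sums}
Fix $\epsilon$, $B$ and $\eta>0$. For all large $X$ there is a set $\cG$ of positive integers such that:
\begin{enumerate}
\item[(a)] all but $\eta X$ of the integers $N\leq X$ lie in $\cG$;
\item[(b)] whether $N\in\cG$ depends only on the prime factors of $N$ exceeding $\cL$;
\item[(c)] uniformly for $H\leq\cL$, $|\beta_t|\leq1$ and $1\leq T\leq X^5$,
$$
\sum_{N\leq X,\ N\in\cG}S_N(T)^2\ll X\big(HT^{1+\epsilon}+T^2\cL^{-B}\big).
$$
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop tight}]
Fix $\eta>0$, and take $\cG$ from Proposition~\ref{prop sums} with $2B$ in place of $B$. Let $\cG'$ consist of the $N\in\cG$ with $N\leq X$ and $N/\rad(N)\leq V$, where $\rad(N)=\prod_{p\mid N}p$. An integer violating the last condition has a powerful divisor larger than $V$, and the sum of the reciprocals of the powerful numbers converges. So we can fix $V=V(\eta)$ such that $\cG'$ omits at most $2\eta X$ integers up to $X$. For $N\in\cG'$ we have $N_0\leq2V|Q(k)|\ll|k|^2$.

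We claim that for all $k,k'\neq0$ and $1\leq T\leq X^5$,
\begin{equation}\label{mean D}
\sum_{N\in\cG'}\cD_N(T;k,k')\ll X(|k||k'|)^{4B+10}\big(T^{(1+\epsilon)/2}+T\cL^{-B}\big).
\end{equation}
If $|k||k'|>\cL^{1/4}$ this follows from \eqref{trivial}, and if $Q(k)=Q(k')$ from \eqref{diag mean}. In the remaining case, sort the integers $N$ by $N_0$ and by $N_1\bmod 2N_0$. There are $O(|k|^4)$ possibilities. Each determines the function $G$ and the number $c\neq0$ in Lemma~\ref{lem factor}, and $F_N(t;k,k')=G(t)E_{N_1}(t)$. The height of $c$ is $O(|k|^2|k'|^2)$. So for large $X$ we have $H\leq\cL$ and $N_0\leq\cL$, and $N_1\in\cG$ by (b). Now apply (c) with $\beta_t=G(t)/N_0^2$, and the Cauchy--Schwarz inequality. This proves \eqref{mean D}.

There are $O(\cL)$ powers of $2$ up to $X^5$. Hence the function
$$
N\mapsto\sum_{k,k'\neq0}\ \sum_{T=2^i\leq X^5}\frac{\cD_N(T;k,k')}{(|k||k'|)^{4B+13}\,(T^{1/2+\epsilon}+T\cL^{1-B})}
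$$
has sum $O(X)$ over $\cG'$. By Markov's inequality and the monotonicity of $\cD_N$ in $T$, all but $3\eta X$ of the integers $N\leq X$ satisfy
\begin{equation}\label{all T}
\cD_N(T;k,k')\ll_\eta(|k||k'|)^{4B+13}\big(T^{1/2+\epsilon}+T\cL^{1-B}\big)
\end{equation}
for all $k,k'\neq0$ and all $T\leq X^4$.

By Lemma~\ref{lem product}, $F_N$ has a period $T_1\in[X^4/2,X^4]$. For $T>X^4$ we then have $\cD_N(T;k,k')\leq(2T/T_1)\cD_N(T_1;k,k')$, so \eqref{all T} holds for all $T$. Since $\cL\geq\log N$, the proposition follows on replacing $B$ by $B+1$.
\end{proof}

\section{The exponential sums}\label{sec:sums}

We keep the notation of \S\ref{sec:offdiag}, with $H\leq\cL$, and prove Proposition~\ref{prop sums}.

\subsection{Reduction to correlations}
For a finitely supported weight $\nu\geq0$ on the positive integers, put
$$
\Gamma_\nu(s,t)=\sum_N\nu(N)E_N(t)\overline{E_N(s)} .
$$
We use the argument of Rademacher and Menshov. Each interval $(0,T']$ with integer $T'\leq T$ is a disjoint union of intervals $I=(a2^i,(a+1)2^i]$, at most one of each length. So $S_N(T)^2\ll\log(2T)\sum_{I\subset(0,T]}|\sum_{t\in I}\beta_tE_N(t)|^2$. Each pair $s,t$ lies in $O(\log 2T)$ of these intervals, whence
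\begin{equation}\label{RM}
\sum_N\nu(N)S_N(T)^2\ll(\log 2T)^2\sum_{1\leq s,t\leq T}|\Gamma_\nu(s,t)| .
\end{equation}

\subsection{Short times}
Here we only need constant weights, but sieve weights will be used in \S\ref{sec:primes}.

\begin{lem}\label{lem short}
Let $\nu(N)=\sum_{d\mid N}\xi_d\geq0$ for $N\leq X$, and $\nu(N)=0$ for $N>X$. Assume that $\sum_d|\xi_d|\leq X^{1/2}$ and that $\|\nu\|:=\sum_N\nu(N)\geq X^{9/10}$. There is $c_0=c_0(A)>0$ such that for $1\leq T\leq c_0\cL$,
$$
\sum_N\nu(N)S_N(T)^2\ll\|\nu\|\,HT(\log 2T)^2 .
$$
\end{lem}
\begin{proof}
Let $s\neq t$ be at most $T$. For small $c_0$ we have $q:=b_0|\Delta_s\Delta_t|\leq X^{1/10}$. Write $c(r_t-r_s)=a/b$ in lowest terms. Then $b\mid q$, and \eqref{small difference} gives $|a/b|\ll H$ and $b\gg|\lambda|^{\min(s,t)}/H$. For $(N,q)=1$, reciprocity gives
$$
E_N(t)\overline{E_N(s)}=e_N(a/b)=e_b(-a/N)+O(H/N),
$$
and for other $N$ the left side vanishes. Every reduced class modulo $q$ has $\nu$-mass $m_q+O(X^{1/2})$, where $m_q=\frac Xq\sum_{(d,q)=1}\xi_d/d$. In particular $\varphi(q)|m_q|\ll\|\nu\|$. Evaluating the Ramanujan sum, we find
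$$
\Gamma_\nu(s,t)=\frac{\mu(b)}{\varphi(b)}\varphi(q)m_q+O(X^{3/5})\ll\|\nu\|H^{1/2}|\lambda|^{-\min(s,t)/2}+X^{3/5}.
$$
Insert this and $|\Gamma_\nu(t,t)|\leq\|\nu\|$ into \eqref{RM}.
\end{proof}

Taking $\nu=1$ on $[1,X]$ proves Proposition~\ref{prop sums}(c) for $T\leq\cL^{1/2}$, for any $\cG$.

\subsection{Typical factorizations}
Put $\delta=\epsilon/8$. We will choose integers $21(B+2)=\alpha_0<\alpha_1<\dots<\alpha_{j+1}$, where $j=\lceil\alpha_1/\delta\rceil$. Let $\cG$ be the set of integers having a prime factor in each of the intervals
$$
I_i=(\cL^{\alpha_i},\cL^{\alpha_{i+1}}],\qquad 0\leq i\leq j .
$$
By the upper bound sieve \cite[Chapter 6]{IK} and Mertens' theorem, for large $X$ the number of $N\leq X$ with no prime factor in $I_i$ is $O(X\alpha_i/\alpha_{i+1})$, with an absolute constant. Choose $\alpha_1$ to make this at most $\eta X/2$ for $i=0$. This fixes $j$. Then choose the other exponents to make it at most $\eta X/(2j)$ for each $i\geq 1$. Now (a) and (b) hold, and the exponents depend only on $\epsilon,B,\eta$.

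Each $I_i$ is a disjoint union of intervals $(M,2M]$ with $M$ a power of $2$. For $i\geq1$, partition the primes of each such interval into \emph{blocks}, each having between $\lceil\cL^\delta\rceil$ and $2\lceil\cL^\delta\rceil$ elements. A \emph{box} is a choice of one of the intervals $(Y,2Y]\subset I_0$, and of one block $\mathcal B_i\subset(M_i,2M_i]\subset I_i$ for each $1\leq i\leq j$. Given a box, let $\cP$ be the set of primes in $(Y,2Y]$, and put
$$
\cM=\{m_1\cdots m_j:\ m_i\in\mathcal B_i\},\qquad
K=\prod_{i=1}^j\prod_{m\in\mathcal B_i}m,\qquad
W=\Big\lfloor\frac X{YM_1\cdots M_j}\Big\rfloor .
$$
The point of the blocks is that $\cM$ is large, although its elements all divide the moderate number $K$. Indeed, for large $X$,
\begin{equation}\label{box sizes}
|\cM|\geq\cL^{\delta j}\geq Y,\qquad \max\cM\leq Y^{O(1)},\qquad KY\leq\exp(\cL^{2\delta})\leq W\leq X .
\end{equation}

Let $\nu(N)$ be the number of representations $N=pmw$ with $p\in\cP$, $m\in\cM$ and $1\leq w\leq W$. Its total mass is $\|\nu\|=|\cP||\cM|W$. Every $N\in\cG$ with $N\leq X$ has $\nu(N)\geq1$ for some box, and
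$$
\sum_{\text{boxes}}\|\nu\|\leq X\prod_{i=0}^j\sum_{p\in I_i}\frac2p\ll X .
$$
It therefore suffices to prove that for each box and all $T\geq1$,
\begin{equation}\label{box goal}
\sum_{1\leq s,t\leq T}|\Gamma_\nu(s,t)|\ll\|\nu\|\big(T\cL^{2\delta}+T^2Y^{-1/21}\big).
\end{equation}
For if $\cL^{1/2}<T\leq X^5$, then $(\log 2T)^2\cL^{2\delta}\ll T^\epsilon$ and $(\log 2T)^2Y^{-1/21}\ll\cL^{-B}$, so that (c) follows from \eqref{RM}.

\subsection{Resonant pairs}
Fix a box. Call the pair $(s,t)$ \emph{resonant} if there are integers $1\leq d\leq KY$ and $|a|\leq X^2$ such that
\begin{equation}\label{resonance}
d\,c\,(r_t-r_s)\equiv a\pmod p
\end{equation}
for more than $Y^{9/10}$ primes $p\in\cP$ not dividing $q=b_0\Delta_s\Delta_t$.

Suppose that $(s,t)$ is not resonant. Choose an integer $R$ congruent to $c(r_t-r_s)$ modulo every $N\leq2^{j+1}X$ that is coprime to $q$. Then $\Gamma_\nu(s,t)$ is the sum of $e(R/(pmw))$ over the triples with $(pmw,q)=1$. By \eqref{box sizes}, Lemma~\ref{lem trilinear} applies to the primes of $\cP$ not dividing $q$, with $\chi_m=\mathbf 1_{(m,q)=1}$ and $Z=Y^{9/10}$. Since $|\cP|\gg Y/\log Y$, it gives
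$$
\Gamma_\nu(s,t)\ll|\cM|W\,Y^{19/20}\ll\|\nu\|\,Y^{-1/21}.
$$
For resonant pairs we use $|\Gamma_\nu(s,t)|\leq\|\nu\|$. Thus \eqref{box goal}, and with it Proposition~\ref{prop sums}, follows from the next lemma.

\begin{lem}
The number of resonant pairs with $1\leq s,t\leq T$ is
$$O(T\cL^{2\delta}+T^2Y^{-1/3}).$$
\end{lem}
\begin{proof}
Recall that $Y\geq\cL^{63}$. In particular $c$ and $2D$ are units modulo each $p\in\cP$. We will use repeatedly that, for large $X$,
\begin{equation}\label{vanishing}
\begin{gathered}
\text{an integer of size $\exp(O(Y^{1/2}))$ which is divisible}\\
\text{by $\gg Y^{3/5}$ distinct primes must be zero.}
\end{gathered}
\end{equation}

\emph{Case 1: $T\leq Y^{1/2}$.} For a resonant pair, \eqref{vanishing} applies to the integer $q\,(dc(r_t-r_s)-a)$. Hence $dc(r_t-r_s)$ is an integer. If $s\neq t$, then \eqref{small difference} gives $1\ll KYH|\lambda|^{-\min(s,t)}$, so $\min(s,t)\ll\cL^{2\delta}$. Thus there are $O(T\cL^{2\delta})$ resonant pairs.

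\emph{Case 2: $T>Y^{1/2}$.} Fix $s$ and an interval of length $Y^{1/2}$. Let $n=\lceil4Y^{1/10}\rceil$, and let $C_1=C_1(A)$ be a large integer. We show that $(s,t)$ is resonant for at most $C_1n\cL$ values of $t$ in the interval. This gives $O(T^2Y^{-2/5}\cL)$ resonant pairs in all, which suffices.

Suppose not. Then we can select $n$ such values of $t$, any two at distance at least $C_1\cL$. Each comes with a set of more than $Y^{9/10}$ primes satisfying \eqref{resonance}. For an integer $x\in(Y,2Y]$, let $n_x$ be the number of these sets containing $x$. Then
$$
\sum_x\binom{n_x}4\geq\sum_x(n_x-3)\geq nY^{9/10}-3Y\geq Y .
$$
So there are $t_1<t_2<t_3<t_4$ among the selected values whose sets have at least $Y/n^4\gg Y^{3/5}$ primes in common.

Let $d_i,a_i$ be the integers in \eqref{resonance} belonging to $t_i$. For $i<l$ put
$$
y_{il}=a_id_l-a_ld_i,\qquad \Delta_{il}=\Delta_{t_l-t_i}.
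$$
Then $|y_{il}|\leq2X^3$ and $\log|\Delta_{il}|\ll Y^{1/2}$. Modulo each common prime $p$ we have $y_{il}\equiv d_id_l\,c\,(r_{t_i}-r_{t_l})$. So by \eqref{difference},
\begin{equation}\label{y cong}
D\Delta_{t_i}\Delta_{t_l}\,y_{il}^2\equiv-4c^2d_i^2d_l^2\,\Delta_{il}\pmod p .
\end{equation}
If $y_{il}=0$, every common prime divides the nonzero integer $d_id_l\Delta_{il}$, contrary to \eqref{vanishing}. So all the $y_{il}$ are nonzero.

The common primes do not divide any $\Delta_{t_i}$. Hence, by \eqref{y cong}, they all divide
$$
\Delta_{13}\Delta_{24}\,y_{12}^2y_{34}^2-\Delta_{12}\Delta_{34}\,y_{13}^2y_{24}^2 .
$$
(This expresses the invariance of the cross-ratio.) By \eqref{vanishing} this integer is zero. Therefore
$$
|\lambda|^{2(t_3-t_2)}\asymp\Big|\frac{\Delta_{13}\Delta_{24}}{\Delta_{12}\Delta_{34}}\Big|
=\frac{y_{13}^2y_{24}^2}{y_{12}^2y_{34}^2}\leq16X^{12}.
$$
As $t_3-t_2\geq C_1\log X$, this is impossible when $C_1$ is large enough.
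\end{proof}

\section{Squarefree and prime values of $N$}\label{sec:primes}

\subsection{Proof of Theorem~\ref{thm squarefree}}
For any window function, $\widehat h$ and its derivative are in $L^2(\R)$. So $\gamma$ is integrable and has bounded variation. By \eqref{varexp} and \eqref{trivial}, it suffices to show that for $k,k'\neq0$
\begin{equation}\label{sqfree goal}
\sum_{t\in\Z}\gamma\Big(\frac tL\Big)\big(F_N(t;k,k')-\kappa_N(k,k')\big)\ll(|k||k'|)^{O(1)}\,2^{\Omega(N)}\sqrt N .
\end{equation}

Let $Q(k)=Q(k')$. By periodicity and Lemma~\ref{lem diagonal} with $T\geq N$, the sum of $F_N-\kappa_N$ over any interval is $O(|k|^{10}2^{\Omega(N)})$. Partial summation gives \eqref{sqfree goal}.

Let $Q(k)\neq Q(k')$. Apply Lemma~\ref{lem factor} with
$$N_0=\gcd\big(N,\,2DQ(k)(Q(k)-Q(k'))\big).$$
It expresses $F_N$ as the product of $G$ and of one factor for each $p\mid N_1$. That factor is $e_p(c_pr_t)$ for $o(p)\nmid t$, with $p\nmid c_p$, and is zero for $o(p)\mid t$. By \cite[Lemma 3.2]{KRR}, for $p\nmid c_pD$ and all integers $i$,
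$$
\Big|\sum_{t=1}^{o(p)-1}e\Big(\frac{it}{o(p)}\Big)e_p(c_pr_t)\Big|\leq2\sqrt p .
$$
Let $\varpi_0=\ord(A,2N_0)$ and $\varpi=\ord(A,2N)$, so that $\varpi$ is the least common multiple of $\varpi_0$ and the $o(p)$. When the finite Fourier expansions of the factors are multiplied out, each frequency $i/\varpi$ arises $\varpi_0\prod o(p)/\varpi$ times. Hence each Fourier coefficient of $F_N$ is at most $8N_0^5\,2^{\Omega(N)}\sqrt N/\varpi$ in absolute value.

As in \cite{KRR}, we now use that $\sum_t\gamma(t/L)e(tx)=L^2\int_0^1 h_L(\theta)h_L(\theta+x)\,d\theta\geq0$. The left side of \eqref{sqfree goal} is therefore bounded by
$$
8N_0^5\,2^{\Omega(N)}\sqrt N\sum_{t\equiv0\bmod\varpi}\gamma(t/L).
$$
The last sum is $O(1)$ since $L<2\varpi$. \qed

\subsection{Proof of Theorem~\ref{thm primes}}
By Lemma~\ref{lem factor} with $N_0=1$, if $(N,2\Delta_t)=1$ then
\begin{equation}\label{prime F}
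F_N(t;k,k')=(-1)^{k_1k_2+k_1'k_2'}\,e_N\Big(\frac{Q(k)-Q(k')}2\,r_t\Big).
\end{equation}

(i) For primes $N\in(X/2,X]$, formula \eqref{prime F} holds for all $t\leq c_0\cL$. The diagonal pairs then contribute exactly $\Car(f)$ to $|\tr\{\OPN(f)U^{-t}\}|^2$.

Selberg's sieve \cite[Chapter 6]{IK} provides a weight $\nu(N)=(\sum_{d\mid N}\zeta_d)^2$, with $|\zeta_d|\leq1$ supported on $d\leq X^{1/4}$, which equals $1$ on these primes and has $\|\nu\|\asymp X/\log X$. Lemma~\ref{lem short} applies to it. So for $Q(k)\neq Q(k')$ and $T\leq c_0\cL$, the average of $\cD_N(T;k,k')$ over the primes in $(X/2,X]$ is
$$
O\big((|k||k'|)^4\,T^{1/2}\log 2T\big);
$$
this is trivial when $|k||k'|>\cL^{1/4}$. Sum over $k,k'$ and dyadic $T$, and use Markov's inequality, as in \S\S\ref{sec:computing} and \ref{sec:offdiag}. We find that almost all primes satisfy
$$
\cD_N(T;k,k')\leq\Psi(N)^\epsilon(|k||k'|)^7\,T^{1/2+\epsilon}
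$$
for all off-diagonal pairs and all $T\leq c_0\log N$. If $\Psi(N)\leq L\leq c_0\log N$, apply Lemma~\ref{lem partial} with $C=\Car(f)$, $a\ll L^\epsilon$, $b=0$ and $y_0=c_0(\log N)/L$. This gives (i) with $2\epsilon$ in place of $\epsilon$. For larger $L$ the claim follows from \eqref{varexp} and \eqref{trivial}.

(ii) For an integer $T_0\geq1$, let $N$ be the least prime congruent to $1$ modulo $q=2\prod_{t\leq T_0}|\Delta_t|$. By Linnik's theorem, $q<N\leq q^{O(1)}$, so $\log N\asymp T_0^2$. If $qz\in\Z$, then $z(1-N)$ is an integer congruent to $z$ modulo $N$, and so $e_N(z)=e(z/N-z)$. Also $r_t=-1/(\lambda-\lambda^{-1})+O(|\lambda|^{-t})$. Hence \eqref{prime F} gives
$$
|\tr\{\OPN(f)U^{-t}\}|^2=C_*(f)+O(|\lambda|^{-t}+N^{-1})\qquad(1\leq t\leq T_0).
$$
The sign of $\lambda-\lambda^{-1}=\pm\sqrt D$ does not matter, as $f$ is real. Lemma~\ref{lem partial} with $y_0=T_0/L$ now gives $L\Var(P)=C_*(f)+O(L^{-1/4}+L/T_0)$, which proves the limit.

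For the stated $f$ we have $\Car(f)=8$ and $C_*(f)=8+8\cos(3\pi Q(1,0)/\sqrt D)$. These differ, because $Q(1,0)\neq0$ and $\sqrt D$ is irrational. \qed

\appendix
\section{An estimate for a trilinear sum}\label{app}

We prove the bound used in \S\ref{sec:sums}. It is important that the integer $R$ may be arbitrarily large.

\begin{lem}\label{lem trilinear}
Let $Y\geq2$, $K\geq1$, $W\geq KY$ and $R$ be integers. Let $\cP$ be a set of primes in $(Y,2Y]$ not dividing $K$. Let $\cM$ be a set of at least $Y$ positive divisors of $K$, each at most $Y^C$. Suppose that for all integers $1\leq d\leq KY$ and $|a|\leq W^2$, at most $Z$ primes of $\cP$ divide $dR-a$. Then for any coefficients $|\chi_m|\leq1$,
$$
\sum_{p\in\cP}\ \sum_{w=1}^W\ \Big|\sum_{m\in\cM}\chi_m\,e\Big(\frac R{pmw}\Big)\Big|\ll_C|\cM|\,W\sqrt{Y(Z+1)} .
$$
\end{lem}
\begin{proof}
Divide with remainder: $R=wR_w+b_w$, where $0\leq b_w<w$. Then $e(R/(pmw))=e_{pm}(R_w)+O(1/Y)$, and the error terms contribute $O(|\cM|W)$.

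Cut $[1,W]$ into at most $2W/(KY)$ intervals, each with at most $KY$ integers. Subdivide each interval according to the value of $R_w\bmod K$. This partitions the integers $w$ into at most $2W/Y$ classes $\cC$.

Fix a class. We have $e_{pm}(R_w)=e_m(R_w/p)\,e_p(R_w/m)$. Since $m\mid K$, the first factor is the same for all $w\in\cC$. So the sum over $m$ equals $g_p(R_w)$, where
$$
g_p(b)=\sum_{m\in\cM}\chi_{m,p}\,e_p(b/m),\qquad|\chi_{m,p}|\leq1 .
$$
A nonzero difference $m-m'$ has at most $C$ prime factors in $\cP$, and $|\cP|\leq Y\leq|\cM|$. Hence by orthogonality
\begin{equation}\label{energy m}
\sum_{p\in\cP}\sum_{b\bmod p}|g_p(b)|^2\leq2Y\sum_{m,m'\in\cM}\#\{p\in\cP:\ p\mid m-m'\}\ll_C Y|\cM|^2 .
\end{equation}

Next let $n_p(b)$ be the number of $w\in\cC$ with $R_w\equiv b\bmod p$. For $w<w'$ in $\cC$ we have
$$
ww'(R_w-R_{w'})=(w'-w)R-(w'b_w-wb_{w'}).
$$
The right side has the form $dR-a$ with $1\leq d\leq KY$ and $|a|\leq W^2$. So $R_w\equiv R_{w'}\bmod p$ for at most $Z$ primes $p\in\cP$, and
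\begin{equation}\label{energy w}
\sum_{p\in\cP}\sum_{b\bmod p}n_p(b)^2\leq Y|\cC|+Z|\cC|^2 .
\end{equation}

By \eqref{energy m}, \eqref{energy w} and the Cauchy--Schwarz inequality, the class $\cC$ contributes
$$
\sum_{p\in\cP}\sum_{b\bmod p}n_p(b)|g_p(b)|\ll_C|\cM|\sqrt Y\Big(\sqrt{Y|\cC|}+\sqrt Z\,|\cC|\Big).
$$
Finally $\sum_\cC|\cC|=W$. As there are at most $2W/Y$ classes, we also have $\sum_\cC\sqrt{Y|\cC|}\leq\sqrt2\,W$. Summing over the classes proves the lemma.
\end{proof}

\end{document}
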